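\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath}
\usepackage{hyperref}

\newcommand{\F}{\mathbb{F}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\w}[1]{\mathtt{#1}}

\title{A computer-free construction of a strongly regular graph
with parameters $(65,\,32,\,15,\,16)$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\maketitle
\begin{abstract}
  We give a short proof that a strongly regular graph with parameters $(65,\,32,\,15,\,16)$
  exists. After one vertex is removed, its matrix splits into blocks of order 4 with common
  eigenvectors, and so reduces to four matrices of order 16. Each of these is a short sum of
  Kronecker products of $2\times2$ matrices, and can be squared by noting which terms commute.
  The proof uses no search and no machine verification.
\end{abstract}

\section{Introduction}

A graph on $v$ vertices is strongly regular with parameters $(v,\,k,\,\lambda,\,\mu)$ if it is
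$k$-regular, the ends of each edge have $\lambda$ common neighbours, and any other two distinct
vertices have $\mu$ common neighbours. For parameters $(4t+1,\,2t,\,t-1,\,t)$ it is called a
conference graph, and gives a symmetric conference matrix of order $4t+2$; see \cite{bvm}.

The Paley graphs cover the case where $4t+1$ is a prime power. Mathon \cite{mathon} constructed
a conference graph on 45 vertices, and computer searches produced one on 65 vertices (Gritsenko
\cite{gritsenko}) and one on 85 vertices (Verma \cite{verma}). Gritsenko's proof consists of an
explicit matrix of order 65, whose rows are then compared in pairs. We know of no earlier proof
that does without machine-found data, and the recent survey \cite{survey} still lists this case
under searches. Here we prove Gritsenko's theorem by hand: \emph{there is a strongly regular
graph with parameters $(65,\,32,\,15,\,16)$.}

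The plan of removing a vertex and diagonalizing the blocks of the remaining matrix comes from
\cite{gritsenko}. Our matrix $M_0$ and the form of $M_1$ and $M_2$ below were also suggested by
the intermediate matrix of order 32 displayed there in polynomial form. What replaces the search
is the use of four signings of the 4-dimensional cube, two of which correspond to complementary
paths on its four directions. The tools are standard. Blocks built from the rows of a Hadamard
matrix were used by Kharaghani \cite{kharaghani}. Anticommuting Kronecker products go back to
Hurwitz--Radon and Jordan--Wigner, and were used to sign Cayley graphs of $\F_2^n$ in \cite{az}.
Our $V_3$ is a version of the signed cube of \cite{ahmadi,huang}. The proof does not rely on any
result of these papers.

Let $I_n$, $J_n$ and $\one_n$ be the identity matrix, the all-ones matrix and the all-ones column
of size $n$. It is enough to find a symmetric matrix $S$ of order 65, with zeros on the diagonal
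and $\pm1$ elsewhere, such that
\begin{equation}
  \label{goal}
  S\one_{65} = 0, \qquad S^2 = 65I_{65} - J_{65}.
\end{equation}
Indeed, $A = \frac12(J_{65} - I_{65} + S)$ is then the adjacency matrix of a 32-regular graph, and
$(2A+I_{65})^2 = (J_{65}+S)^2 = 65I_{65} + 64J_{65}$. Hence $A^2 + A = 16I_{65} + 16J_{65}$, so two
distinct vertices have 15 common neighbours if they are adjacent and 16 otherwise.

\section{Matrix blocks and Kronecker products}

We first explain how to combine four matrices of order 16 into one of order 64. Let
$h_0,\dots,h_3$ be the pairwise orthogonal columns
$$
  (1,1,1,1)^T,\quad (1,-1,1,-1)^T,\quad (1,1,-1,-1)^T,\quad (1,-1,-1,1)^T,
$$
and put $P_i = \frac14 h_ih_i^T$. These are mutually orthogonal projections with sum $I_4$, and
$P_0 = \frac14J_4$. For symmetric matrices $M_0,\dots,M_3$ of order 16, the matrix
\begin{equation}
  \label{glue}
  M = \sum_{i=0}^3 M_i\otimes P_i
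  \quad\text{is symmetric, and}\quad
  M^2 = \sum_{i=0}^3 M_i^2\otimes P_i .
\end{equation}
The block of $M$ in position $(u,v)$ is $\sum m_iP_i$, where $m_i = (M_i)_{uv}$. Each entry of
this block has the form $\frac14\sum\varepsilon_im_i$, with signs $\varepsilon_i = \pm1$ whose
product is 1. We need three cases.
\begin{enumerate}
  \item[(a)] If $(m_0,m_1,m_2,m_3) = \pm(3,-1,-1,-1)$, the block is $\pm(J_4 - I_4)$.
  \item[(b)] If one $m_i$ is $\pm4$ and the others are 0, all entries of the block are $\pm1$.
  \item[(c)] If every $m_i$ is $\pm2$ and their product is negative, all entries are again
    $\pm1$, because one or three of the terms $\varepsilon_im_i$ are negative.
\end{enumerate}

The matrices $M_i$ will be built from the four \emph{letters}
$$
  \w{I} = \begin{pmatrix}1&0\\0&1\end{pmatrix},\quad
  \w{X} = \begin{pmatrix}0&1\\1&0\end{pmatrix},\quad
  \w{Y} = \begin{pmatrix}0&-1\\1&0\end{pmatrix},\quad
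  \w{Z} = \begin{pmatrix}1&0\\0&-1\end{pmatrix}.
$$
A \emph{word} is a Kronecker product of four letters; for instance, $\w{ZXII}$ stands for
$\w{Z}\otimes\w{X}\otimes\w{I}\otimes\w{I}$. Its rows and columns are indexed by $\F_2^4$. The
\emph{shift} of a word is the vector $a\in\F_2^4$ with ones where the word has $\w{X}$ or $\w{Y}$.
The $(u,v)$ entry of the word is $\pm1$ if $u+v=a$, and 0 otherwise.

Every word that we write down has an even number of letters $\w{Y}$, so it is symmetric and has
square $I_{16}$. Say that two words \emph{clash} in a position if their letters there are
different and neither is $\w{I}$. Since $\w{X}$, $\w{Y}$, $\w{Z}$ anticommute in pairs, two words
commute if they have an even number of clashes, and anticommute otherwise. When a sum of words is
squared, the anticommuting pairs cancel. For example,
$$
  (\w{XIII} + \w{ZXII})^2 = 2I_{16}, \qquad
  (\w{XIII} + \w{IXII})^2 = 2I_{16} + 2\,\w{XXII}.
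$$

The diagonal word $\Delta = \w{ZZZZ}$ commutes with the words whose shift has even weight, and
anticommutes with the others. Suppose that $F$ is a linear combination of words of the first kind,
that $G$ is one of words of the second kind, and that $FG = GF$. Then $\Delta F$ is symmetric and
anticommutes with $G$, so
\begin{equation}
  \label{square}
  \Delta F + G \text{ is symmetric, and } (\Delta F + G)^2 = F^2 + G^2 .
\end{equation}

\section{Constructing $srg(65,\,32,\,15,\,16)$}

Take the following four signed adjacency matrices of the 4-cube:
\begin{equation}
  \label{cubes}
  \begin{array}{rcrrrr}
    V_0 &=&  \w{XIII} & {}+\w{IXII} & {}+\w{IIXI} & {}-\w{IIIX}, \\
    V_1 &=&  \w{XIII} & {}+\w{ZXII} & {}+\w{IZXI} & {}+\w{IIZX}, \\
    V_2 &=&  \w{XIII} & {}+\w{IXII} & {}+\w{ZIXI} & {}+\w{ZZIX}, \\
    V_3 &=& -\w{XIII} & {}-\w{ZXII} & {}-\w{ZZXI} & {}+\w{ZZZX}.
  \end{array}
\end{equation}
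Also put
\begin{align*}
  U_1 &= \w{XZXI} + \w{XIZX} + \w{ZXZX}, \\
  U_2 &= \w{XXII} + \w{ZXXI} + \w{IZXX}, \\
  U_3 &= \w{ZYXY} + \w{YIXY} + \w{YXZY},
\end{align*}
and define
\begin{equation}
  \label{four}
  \begin{aligned}
    M_0 &= \Delta(3I_{16} - 4\,\w{XXXX}) + (2V_0 - 4\,\w{XXXI}), \\
    M_i &= \Delta(-I_{16} + 4U_i) + 2V_i \qquad (i = 1,\,2), \\
    M_3 &= \Delta(-I_{16}) + (2V_3 + 4U_3).
  \end{aligned}
\end{equation}
Each of these is written in the form $\Delta F + G$, where the shifts in $F$ have even weight and
those in $G$ have odd weight. We square them in turn, using (\ref{square}).

Let $i = 1$ or $2$, and number the terms of $V_i$ from left to right. The commuting pairs of terms
are $13,\,14,\,24$ in $V_1$, and $12,\,23,\,34$ in $V_2$. Their products are precisely the words of
$U_i$, so $V_i^2 = 4I_{16} + 2U_i$. In particular $U_i$ commutes with $V_i$. Any two words of $U_i$
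anticommute, so $U_i^2 = 3I_{16}$. Therefore
\begin{equation}
  \label{m12}
  M_i^2 = (49I_{16} - 8U_i) + (16I_{16} + 8U_i) = 65I_{16} \qquad (i = 1,\,2).
\end{equation}

The seven words in $V_3$ and $U_3$ anticommute in pairs. Indeed, there are three clashes between
$\w{ZZZX}$ and each word of $U_3$, and between $\w{YXZY}$ and each of $\w{ZZXI}$, $\w{ZYXY}$; every
other pair has one clash. Therefore
\begin{equation}
  \label{m3}
  M_3^2 = (1 + 4\cdot2^2 + 3\cdot4^2)I_{16} = 65I_{16}.
\end{equation}

For $M_0$, the matrices $F$ and $G$ involve only the letters $\w{I}$ and $\w{X}$. They commute, and
the 16 orthogonal vectors $\binom{1}{s_1}\otimes\dots\otimes\binom{1}{s_4}$ with $s_j = \pm1$ are
eigenvectors of both. With $p = s_1s_2s_3s_4$ and $\sigma = s_1+s_2+s_3+s_4$, the eigenvalues are
$$
  f = 3 - 4p, \qquad g = 2(s_1+s_2+s_3-s_4) - 4s_1s_2s_3 = 2\sigma - 4s_4(1+p).
$$
If one or three of the $s_j$ are negative, then $(f,g) = (7,\pm4)$. If two are negative, then
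$(f,g) = (-1,\pm8)$. In both cases $f^2+g^2 = 65$. If all the $s_j$ are equal, then
$(f,g) = (-1,0)$, and the eigenvector is $\one_{16}$ or $d = \Delta\one_{16}$. These two vectors have
squared length 16, so
\begin{equation}
  \label{m0}
  M_0^2 = 65I_{16} - 4(J_{16} + dd^T), \qquad M_0\one_{16} = -d, \qquad M_0d = -\one_{16}.
\end{equation}

\section{Assembling the graph}

Form the symmetric matrix $M$ of order 64 from (\ref{four}) as in (\ref{glue}). We claim that it
has zeros on the diagonal and $\pm1$ elsewhere. The block in position $(u,v)$ receives
contributions only from terms with shift $u+v$. Note that multiplying a word by $\Delta$ changes
only the signs of its entries.

If $u = v$, the four entries $(M_i)_{uu}$ are $\Delta_{uu}\cdot(3,-1,-1,-1)$, and case (a) applies.

If $u+v$ has weight 1, then $(M_i)_{uv} = 2(V_i)_{uv} = \pm2$, and these four entries come from a
single column of the array (\ref{cubes}). In each of the four positions, the words of that column
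have an even number of letters $\w{Z}$ between them, so the product of their $(u,v)$ entries is 1.
The column also has exactly one minus sign, and case (c) applies.

Each of the eleven shifts of weight at least 2 occurs exactly once in (\ref{four}), with
coefficient $\pm4$:
$$
  \begin{array}{ll}
    M_0:\ 1111,\ 1110; & M_1:\ 1010,\ 1001,\ 0101; \\
    M_2:\ 1100,\ 0110,\ 0011; \qquad & M_3:\ 0111,\ 1011,\ 1101.
  \end{array}
$$
So case (b) applies to all remaining blocks, and the claim follows.

It remains to add one vertex. The vector $b = d\otimes\one_4$ has 32 entries $1$ and 32 entries
$-1$. Since $P_0 = \frac14J_4$ and $P_i\one_4 = 0$ for $i\ne0$, equations (\ref{glue}) and
(\ref{m12})--(\ref{m0}) give
$$
  M^2 = 65I_{64} - J_{64} - bb^T, \qquad M\one_{64} = -b, \qquad Mb = -\one_{64}.
$$
Hence the symmetric matrix
$$
  S = \begin{pmatrix} 0 & b^T \\ b & M \end{pmatrix}
$$
has zeros on the diagonal and $\pm1$ elsewhere, has zero row sums, and satisfies
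$$
  S^2 = \begin{pmatrix} b^Tb & b^TM \\ Mb & bb^T + M^2 \end{pmatrix} = 65I_{65} - J_{65}.
$$
This is (\ref{goal}). Thus $\frac12(J_{65} - I_{65} + S)$ is the adjacency matrix of a strongly
regular graph with parameters $(65,\,32,\,15,\,16)$, and the proof is complete.

By (\ref{goal}), bordering $S$ with a row and a column of ones, with 0 in the corner, yields a
symmetric conference matrix of order 66.

Finally, a remark on automorphisms, which the proof does not use. The $h_i$ are the characters of
$\F_2^2$, so every block of $M$ is invariant under the translations of that group. Our graph
therefore admits a Klein four-group of automorphisms. The automorphism group of Gritsenko's graph
is listed in \cite{drg} as the generalized quaternion group $Q_{32}$, which has only one
involution. Granting that computation, the two graphs are not isomorphic.

\end{document}
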